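\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\subjclass[2020]{57K30, 57K20}

\keywords{topologically minimal surface, disk complex, Heegaard splitting, strongly irreducible, sweep-out}

\title{Topologically minimal surfaces and essential intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose $F$ and $G$ are topologically minimal surfaces in an irreducible $3$-manifold $M$, that no component of either lies in a ball, and that the join of their disk complexes is not contractible. The last condition is automatic when one surface has index at most two, whatever the index of the other. Then
\begin{itemize}
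\item $F$ and $G$ can be isotoped so that every loop of intersection is essential in both, and
\item if $M$ is closed and one of them is a Heegaard surface, the intersection can also be made non-empty.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The {\em disk complex} $\Gamma(F)$ of a surface $F$ in a $3$-manifold $M$ has a vertex for each isotopy class of compressing disks, and a simplex for each set of classes with disjoint representatives. Bachman \cite{Ba2} calls $F$ {\em topologically minimal} if $\Gamma(F)$ is not contractible. Its {\em index} is then $0$ if $\Gamma(F)$ is empty, and otherwise the least $n$ for which $\pi_{n-1}(\Gamma(F))$ is non-trivial. The surfaces of index $0$, $1$ and $2$ are the incompressible, strongly irreducible \cite{CG} and critical \cite{Ba1} surfaces, and every index occurs \cite{BJ}. Such surfaces are useful largely because one can control how they meet. In an irreducible manifold, an innermost disk argument positions two incompressible surfaces so that every loop of intersection is essential in both. Bachman \cite{Ba2} proved the same for an incompressible surface and a topologically minimal surface of any index. Rubinstein and Scharlemann \cite{RS} proved it for two strongly irreducible Heegaard surfaces, with the addition that, except in $S^3$, the intersection can be taken non-empty. Bachman asked \cite[Section 5]{Ba2} whether any two topologically minimal surfaces can be made to meet only in essential loops. To our knowledge no case has been treated in which both surfaces are compressible and one has index greater than $1$.

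We show that the answer is yes whenever the join $\Gamma(F) * \Gamma(G)$ is not contractible (Theorem \ref{thm:main}). This holds for every topologically minimal $G$ if $F$ has index at most $2$, or if $F$ is one of the high index examples of \cite{BJ} or \cite{Le}. More generally it holds if the two complexes have non-zero reduced homology over a common field. When $M$ is closed and one surface is a Heegaard surface we also get a non-empty intersection, so the result of \cite{RS} just quoted is the case in which both indices are $1$. The theorem applies as well to two strongly irreducible generalized Heegaard splittings. One case of Bachman's question is not settled here: that in which both indices are at least $3$ and there is no field over which both complexes have non-zero reduced homology. We do not know whether such a pair of surfaces exists.

As in \cite{RS}, we move both surfaces at once. Each runs through a family of the kind introduced in \cite{Ba2}, and from \cite{Ba2} we also take the plan of finding a position in which the complex of disks missing the other surface is not contractible. (Iguchi \cite{Ig} has recently compared one such family with a sweep-out of $S^3$ by spheres.) In that position the surfaces may be tangent at many points. With two parameters there are at most two saddles, and their configurations can be listed. The main new step, in Section \ref{sec:resolve}, is a procedure that resolves any number of tangencies into loops essential in both surfaces.

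\section{Definitions and notation} \label{sec:defs}

Throughout, $M$ is a compact, connected, orientable, irreducible $3$-manifold. A {\em surface} in $M$ is smooth, compact, non-empty, properly embedded and transversely oriented, so it has a $+$ side and a $-$ side. It need not be connected, closed or separating.

{\em We always assume that no component of a surface lies in a ball in the interior of $M$.} (A connected surface that lies in a ball can be shrunk off any other surface.) In particular no component is a sphere, and $M$ cut along the surface is irreducible. For a Heegaard surface of a closed manifold the assumption says just that $M \neq S^3$. Indeed, if the surface lies in a ball then the boundary of that ball lies in one of the handlebodies, and bounds a second ball there.

A simple loop in a surface $F$ is {\em essential} if it bounds no disk in $F$. A {\em compressing disk} for $F$ is an embedded disk $D$ such that $D \cap F = \bdd D$ is essential in $F$. Since $M$ cut along $F$ is irreducible, a vertex of $\Gamma(F)$ is determined by the isotopy class of its boundary $\gamma$ and the side $\eps = \pm$ on which the disk leaves $F$. We write the vertex as $(\gamma, \eps)$. Any finite set of vertices has representatives such that two disks are disjoint whenever their boundaries can be isotoped apart. To get them, put the boundaries in minimal position, give $M$ cut along $F$ a metric with convex boundary, and take least area disks; these are embedded, and are disjoint when their boundaries are \cite{MY}. In particular, vertices span a simplex exactly when each two of their boundaries can be isotoped apart.

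We will use the following consequence of Dehn's lemma.
\begin{itemize}
\item[$(*)$] Suppose a compact connected planar surface is mapped to $M$ so that its interior misses $F$, one boundary circle goes homeomorphically to an essential loop $\gamma \subset F$, which it leaves on the side $\eps$, and the other boundary circles go to null-homotopic loops in $F$. Then $(\gamma, \eps)$ is a vertex of $\Gamma(F)$.
\end{itemize}
To see this, cap off the other circles by null-homotopies in $F$ and apply Dehn's lemma in $M$ cut along $F$.

The empty complex is not contractible, and has reduced homology $\mathbb{Z}$ in degree $-1$. The join of complexes is written $K * L$, with $K * \emptyset = K$. If either factor is contractible then so is the join.

In comparing two surfaces $F$ and $G$ we hold $G$ fixed. A {\em position} is a proper embedding $e: F \to M$ that is properly isotopic to the inclusion; it need not be transverse to $G$. By isotopy extension, $e$ identifies $\Gamma(F)$ with $\Gamma(e(F))$. When a single position is under discussion we write $F$ for $e(F)$ and $\Theta$ for $F \cap G$.

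\section{Disk complexes and joins}

Let $\Gamma_+(F)$ and $\Gamma_-(F)$ be the subcomplexes of $\Gamma(F)$ spanned by the disks on the two sides of $F$. The next lemma is essentially McCullough's \cite{Mc}. We recall the surgery argument, since our surfaces may have boundary.

\begin{lemma} \label{lem:oneside}
Each of $\Gamma_\pm(F)$ is empty or contractible.
\end{lemma}

\begin{proof}
Fix a compressing disk $D$ on the $+$ side, and let $K \subset \Gamma_+(F)$ be a finite subcomplex. Represent its vertices by disks $D_v$ transverse to $D$, with adjacent vertices represented by disjoint disks. If some $D_v$ meets $D$, then among all the subdisks of $D$ cut off by an arc or circle of some $D_v \cap D$, choose one, $E$, that is minimal under inclusion. Say it is cut off by $D_v$. By minimality the interior of $E$ misses $D_v$, and $E$ misses $D_w$ for each $w$ adjacent to $v$. Surgery on $D_v$ along $E$ therefore gives at least one compressing disk that misses $D_v$ and all these $D_w$, and that meets $D$ in fewer components than $D_v$ does. Replacing $D_v$ by this disk changes the simplicial map $K \to \Gamma_+(F)$ by a homotopy. After finitely many such steps the image lies in the star of $D$. So every finite subcomplex is null-homotopic in $\Gamma_+(F)$. The same argument applies to $\Gamma_-(F)$.
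\end{proof}

\begin{lemma} \label{lem:field}
If $F$ is topologically minimal then $\Gamma(F)$ has non-zero reduced homology over some field. If the index is at most $2$ then it has non-zero reduced homology over every field.
\end{lemma}

\begin{proof}
(Compare \cite[Section 2]{Ba2}.) This is clear if $\Gamma(F)$ is empty. Otherwise Lemma \ref{lem:oneside} shows that $\Gamma_+(F)$ and $\Gamma_-(F)$ are both non-empty and contractible. Map $\Gamma(F)$ to $[-1,1]$, linearly on simplices, by sending $\Gamma_\pm(F)$ to $\pm 1$, and let $W$ be the preimage of $0$. Collapsing each of $\Gamma_\pm(F)$ to a point is a homotopy equivalence from $\Gamma(F)$ to the suspension of $W$.

If $W$ is empty then $\Gamma(F) \simeq S^0$ and the index is $1$. If $W$ has more than one component then $H_1(\Gamma(F))$ is free abelian and non-zero, and the index is $2$. If $W$ has one component then $\Gamma(F)$ is simply connected and the index is at least $3$. In that case some reduced integral homology group is non-zero, by the Hurewicz theorem. Hence so is some reduced homology group over $\mathbb{Q}$ or over some $\mathbb{Z}/p$.
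\end{proof}

\begin{prop} \label{prop:join}
Suppose $F$ and $G$ are topologically minimal. Then $\Gamma(F) * \Gamma(G)$ is not contractible, provided that
\begin{itemize}
\item $\Gamma(F)$ and $\Gamma(G)$ have non-zero reduced homology over a common field, or
\item $F$ has index at most $2$, or
\item $\Gamma(F)$ retracts onto a sphere, or is homotopy equivalent to one.
\end{itemize}
\end{prop}

\begin{proof}
Over a field, $\widetilde{H}_{n+1}(K * L) \cong \bigoplus_{i+j=n} \widetilde{H}_i(K) \otimes \widetilde{H}_j(L)$. This gives the first case, and by Lemma \ref{lem:field} the other two are instances of it.
\end{proof}

{\bf Remark:} The surfaces of \cite{BJ} and \cite{Le} are shown there to be topologically minimal by retracting their disk complexes onto spheres, so they fall under the third case.

\section{Tangencies and their resolutions} \label{sec:resolve}

We begin with a variant of Bachman's notion of a disk with a shadow \cite[Section 3]{Ba2}.

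\begin{defin} \label{def:visible}
In a given position, a vertex of $\Gamma(F)$ on the side $\eps$ is {\em visible} if there is a map $u$ of a compact connected planar surface $P$ into the interior of $M$, called a {\em witness}, such that
\begin{itemize}
\item the interior of $P$ is mapped into $M - (F \cup G)$,
\item one boundary circle $\bdd_0 P$ is mapped homeomorphically to a loop in $F - \Theta$ that represents the vertex, and $u$ leaves this loop on the side $\eps$,
\item each other boundary circle is mapped either to a loop in $F - \Theta$ that is null-homotopic in $F$, or to a loop in $G - \Theta$ that is null-homotopic in $G$.
\end{itemize}
Visible vertices of $\Gamma(G)$ are defined symmetrically. The full subcomplexes of $\Gamma(F)$ and $\Gamma(G)$ spanned by the visible vertices are denoted $\Phi_F$ and $\Phi_G$.
\end{defin}

For example, a compressing disk for one surface that misses the other surface is its own witness.

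\begin{lemma} \label{lem:open}
The set of positions in which a given vertex is visible is open in the $C^1$ topology.
\end{lemma}

\begin{proof}
Let $u$ be a witness in the position $e$. Since $u(P)$ misses $\Theta$, the set $e^{-1}(u(P))$ has a compact neighborhood $C$ in the interior of $F$ with $e(C) \cap G = \emptyset$. For $e'$ near $e$, isotopy extension gives a diffeomorphism $h$ of $M$, close to the identity and equal to it near $G$, with $h e = e'$ on $C$. As $e(F - C)$ is a positive distance from $u(P)$, the map $hu$ is a witness in the position $e'$.
\end{proof}

Fix a collar $G \times [-1,1]$ of $G$. Near a point $v$ where the surfaces are tangent, $F$ is the graph of a function $f_v$ on $G$ with a critical point at $v$. Call a position {\em tame} if $\bdd F$ is transverse to $\bdd G$ and each of these critical points has finite multiplicity (that is, finite Milnor number). For the rest of this section fix a tame position.

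By Tougeron's theorem (\cite{To}, or see \cite[Section 6]{AGV}), $f_v$ is in suitable coordinates a polynomial with an isolated critical point. So there are finitely many tangencies. Each has a disk neighborhood $\Delta_v \subset G$ in which the zero set of $f_v$ is either $v$ alone, or the cone on $2k$ points of $\bdd \Delta_v$ for some $k \geq 1$, with $f_v$ changing sign across each branch (cf.\ \cite{Mi}). Choose disjoint cylinders $B_v = \Delta_v \times [-\delta_v, \delta_v]$, with $|f_v| < \delta_v$, so that $F \cap B_v$ is the graph of $f_v$.

Thus $\Theta$ is a finite graph, possibly with circles and isolated points among its components. Each component $\theta$ has regular neighborhoods $N_F(\theta) \subset F$ and $N_G(\theta) \subset G$. Choose these disjoint for different components, and so that they contain the disks $F \cap B_v$ and $G \cap B_v$, $v \in \theta$, in their interiors. Call $\theta$ {\em interior} if it misses $\bdd M$. The boundary circles of $N_F(\theta)$ and $N_G(\theta)$ are then the {\em face curves} of $\theta$ in $F$ and in $G$. Call an interior component {\em negligible} if it lies in a disk in $F$ and also in a disk in $G$.

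Now alter each $f_v$ in the interior of $\Delta_v$; this is an isotopy of $F$ supported in the cylinders. If $v$ is an isolated point of $\Theta$, make the zero set empty. Otherwise make it a tree, consisting of one arc crossed by $k-1$ disjoint arcs, so that the only critical points on the tree are non-degenerate saddles at the $k-1$ crossings. By raising or lowering the function slightly near a saddle, we can smooth the crossing in either of the two possible ways. A {\em resolution} of $\theta$ is a choice of smoothing at each of its saddles. Resolving every component makes $F$ transverse to $G$, and changes it only inside the cylinders. The curves that replace $\theta$ lie in $N_F(\theta)$ and in $N_G(\theta)$, and depend only on the resolution chosen for $\theta$.

At each smoothed saddle there is a {\em chord}: a short arc in $G$ that joins the two strands, together with its vertical projection to $F$. Switching the smoothing is surgery along the chord, in both surfaces. If $\theta$ is not an isolated point, its curves and chords together form a spine of $N_F(\theta)$ and of $N_G(\theta)$. In particular their union is connected.

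The next two lemmas also hold, with the same proofs, when the roles of $F$ and $G$ are exchanged.

\begin{lemma} \label{lem:merge}
Let $\theta$ be a component of $\Theta$ that is not an isolated point.
\begin{enumerate}
\item If $\theta$ meets $\bdd M$, it has a resolution with no loops.
\item If $\theta$ is interior and all its face curves in $G$ are inessential, it has a resolution consisting of a single loop, inessential in $G$.
\item If $\theta$ is interior and one of its face curves in $G$ is essential, it has a resolution with the following property. Each loop $c$, together with one essential face curve $\gamma(c)$ and some inessential face curves, bounds a connected planar surface $R(c) \subset N_G(\theta)$ whose interior misses the loops. Moreover $c$ is isotopic in $G$ to $\gamma(c)$, and so is essential in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), every resolution contains an arc. If it also contains a loop then, by connectedness, some chord joins that loop to a different curve. Switching there reduces the number of loops.

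Now suppose $\theta$ is interior. The loops of a resolution cut $N_G(\theta)$ into regions, each lying on one side of $F$. Call these positive and negative, naming the sides so that in (3) some essential face curve lies on the positive side. Begin with the resolution that separates the two positive corners at each saddle. The positive regions are then annuli, one for each face curve on the positive side. So the following holds:
\begin{quote}
Each positive region is planar, and is bounded by exactly one loop of the resolution, at most one essential face curve, and some inessential face curves.
\end{quote}
Suppose that there is more than one positive region, and that one of them, $R$, has no essential face curve. By connectedness some chord joins the loop of $R$ to a different loop. This chord lies in a negative region, since a chord in a positive region has both ends on the same loop. So switching it joins $R$ to a different positive region by a single band. The displayed property is preserved and the number of positive regions drops. Continue for as long as possible.

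In (2) we end with one positive region. Its loop is a product of conjugates of inessential face curves, and so is inessential in $G$.

In (3) we end with exactly one essential face curve in each positive region. Let $R(c)$ be the positive region adjacent to $c$. The disk in $G$ bounded by an inessential face curve cannot contain $N_G(\theta)$, which contains an essential curve, so it is a complementary component of $N_G(\theta)$. Adding these disks to $R(c)$ gives an annulus between $c$ and $\gamma(c)$.
\end{proof}

\begin{lemma} \label{lem:cone}
Resolve every component of $\Theta$ as in Lemma \ref{lem:merge}. Then either every loop that is essential in $G$ is also essential in $F$, or $\Phi_G$ is a cone.
\end{lemma}

Here $\Phi_G$ refers to the original, unresolved, position.

\begin{proof}
Let $F'$ be the resolved surface, and suppose some loop of $F' \cap G$ is essential in $G$ but bounds a disk in $F'$. Choose such a loop $c$ whose disk $D \subset F'$ is innermost, and let $\eps$ be the side of $G$ on which $D$ leaves $c$. The interior of $D$ meets $G$ only in loops that are inessential in $G$, so by $(*)$ the pair $(c, \eps)$ is a vertex of $\Gamma(G)$. Since $c$ is essential in $G$, it comes from a component $\theta$ of type (3), and the vertex can also be written $(\gamma(c), \eps)$.

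\medskip

{\bf Claim: The vertex $(\gamma(c), \eps)$ is visible in the original position.}

All loops coming from $\theta$ are essential in $G$, so none lies in the interior of $D$. Cut $N_F(\theta)$ along these loops, and let $D'$ be the piece that lies in $D$ and is adjacent to $c$. It is a planar surface whose interior misses $G$. Its boundary consists of $c$ and some face curves in $F$, which are inessential because they lie in $D$.

Glue $R(c)$ to $D'$ along $c$. Push the interior of the resulting planar surface off $F' \cup G$, by moving $R(c)$ to the side $\eps$ of $G$ and $D'$ to the side of $F'$ on which $R(c)$ lies. This gives a witness $u: P \to M$ for $(\gamma(c), \eps)$ in the resolved position. Its boundary consists of face curves, and so lies outside the cylinders $B_v$.

Make $u$ transverse to the spheres $\bdd B_v$, cut $P$ along their preimage, and keep the component that contains $\bdd_0 P$. This component is mapped outside the cylinders, where $F' = F$. Each of its new boundary circles is mapped into a component of some $\bdd B_v - (F \cup G)$. Now $F$ and $G$ each meet $\bdd B_v$ in one circle. If the two circles intersect, then all the complementary components are disks. If they do not, there are two disks and an annulus, and the circle $\bdd \Delta_v$ lies in $G - \Theta$. If a new boundary circle is mapped into a disk, cap it off there. If it is mapped into an annulus, extend it across the annulus to a loop in $\bdd \Delta_v$, which is null-homotopic in $G$. The result is a witness in the original position, establishing the claim.

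\medskip

Every vertex of $\Phi_G$ is represented by a loop in $G - \Theta$. Such a loop can be isotoped off $N_G(\theta)$, and hence off $\gamma(c)$. So $\Phi_G$ is a cone with apex $(\gamma(c), \eps)$.
\end{proof}

It remains to deal with components that have no essential face curve in either surface.

\begin{lemma} \label{lem:fill}
Suppose $\theta$ is an interior component whose face curves in $F$ are all inessential in $F$, and whose face curves in $G$ are all inessential in $G$. Then either $\theta$ is negligible, or it has a resolution consisting of two loops, each essential in both surfaces.
\end{lemma}

\begin{proof}
Suppose $\theta$ is not negligible. By symmetry we may assume that it does not lie in a disk in $F$. Then the disks bounded by its face curves in $F$ are complementary components of $N_F(\theta)$. So the component $F_0$ of $F$ containing $\theta$ is closed, and $\pi_1(N_F(\theta)) \to \pi_1(F_0)$ is onto.

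By Lemma \ref{lem:merge}(2), resolve $\theta$ into a single loop $c$ that is inessential in $G$. Each chord $b$ lies in a positive or a negative region, so both its ends are on the same side of $c$. Switching $b$ therefore gives two loops. In each surface they are homotopic to $b \cup \alpha$ and $b \cup \alpha'$, where $\alpha$ and $\alpha'$ are the arcs into which $\bdd b$ divides $c$. If for some $b$ both loops are essential in both surfaces, we are done. So assume that every chord is homotopic rel endpoints to a subarc of $c$ in at least one of the two surfaces. We will show that $F_0$ then lies in a ball, contrary to our standing assumption.

Restore the saddle tangencies at just those chords that are homotopic into $c$ in $G$. This gives a position in which $c$ is replaced by a connected graph $\theta'$ lying in both surfaces. Since $c$ is inessential in $G$, the map $\pi_1(\theta') \to \pi_1(G)$ is trivial. So $\theta'$ lies in a disk in $G$, and hence in the interior of a ball $B$ in $M$. On the other hand, each of the remaining chords is homotopic into $c$ in $F$, so $\pi_1(\theta') \to \pi_1(F_0)$ is still onto. Hence $F_0 - \theta'$ is a union of open disks.

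Make $\bdd B$ transverse to $F_0$. Each loop of $\bdd B \cap F_0$ bounds a disk in $F_0 - \theta'$; let $E$ be an innermost one. If $E \subset B$, cut $B$ along $E$ and keep the ball that contains $\theta'$. Otherwise the union of $B$ and a neighborhood of $E$ is a copy of $S^2 \times I$, and since $M$ is irreducible one of its boundary spheres bounds a ball containing it. In either case we get a new ball that contains $\theta'$ and whose boundary meets $F_0$ in fewer loops. Eventually there are none, and then $F_0$ lies in the ball.
\end{proof}

\begin{prop} \label{prop:local}
Suppose that in some tame position neither $\Phi_F$ nor $\Phi_G$ is contractible. Then $F$ and $G$ can be isotoped to be transverse, with every loop of intersection essential in both. If some interior component of $\Theta$ is not negligible, this can be done so that there is at least one loop of intersection.
\end{prop}

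\begin{proof}
Resolve the components of $\Theta$ independently, as follows. If $\theta$ meets $\bdd M$, use Lemma \ref{lem:merge}(1). If $\theta$ is interior and has an essential face curve in $G$, use Lemma \ref{lem:merge}(3). Since $\Phi_G$ is not a cone, Lemma \ref{lem:cone} shows that the resulting loops are essential in both surfaces. If $\theta$ has an essential face curve in $F$ but none in $G$, do the same with the roles exchanged. For any other non-negligible $\theta$ use Lemma \ref{lem:fill}. Resolve the negligible components arbitrarily. Now every loop of $F \cap G$ is either essential in both surfaces or inessential in both, and each non-negligible interior component has contributed an essential loop.

The inessential loops are removed in the usual way. Choose one that is innermost in $F$, and let $D \subset F$ and $E \subset G$ be the disks it bounds. The sphere $D \cup E$ bounds a ball. The interior of this ball misses $G$, for otherwise a component of $G$ would lie in a ball. Isotope $E$ across the ball and slightly past $D$. This creates no new intersections and removes exactly the curves that lie in $E$, all of which are inessential. Repeat until no inessential loops remain.
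\end{proof}

\section{Sweep-outs with many parameters}

For a finite simplicial complex $J$ with vertex set $V$, let $C(J) \subset [0,1]^V$ be the set of points $t$ whose support $\{ v : t_v > 0 \}$ is empty or spans a simplex of $J$. Let $\bdd C(J)$ be the subset on which $\max_v t_v = 1$. Then $C(J)$ is the cone on $\bdd C(J)$ with apex $0$, and $t \mapsto t / \sum_v t_v$ is a homeomorphism from $\bdd C(J)$ to $J$. The next lemma is a version, for two surfaces, of the construction in the proof of \cite[Theorem 3.2]{Ba2}.

\begin{lemma} \label{lem:family}
Let $J$ be a finite subcomplex of $\Gamma(F) * \Gamma(G)$. There is a smooth family of tame positions $e_t$, $t \in C(J)$, such that the vertex $v$ is visible in the position $e_t$ whenever $t_v \geq 1/2$.
\end{lemma}

\begin{proof}
Each vertex $v \in V$ belongs to one of the two surfaces. Represent it by a compressing disk $D_v$, so that adjacent vertices belonging to the same surface have disjoint disks. After a small isotopy, $F$ and its disks are transverse to $G$ and its disks, and $\bdd F$ is transverse to $\bdd G$. In the interior of each $D_v$ pick a point $x_v$ that misses the other surface and all the disks chosen for that surface.

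Choose compact neighborhoods $U_v$ of the $D_v$ in the interior of $M$. Take them so thin that $U_v \cap U_w = \emptyset$ for adjacent vertices of the same surface, and $x_v \notin U_w$ for vertices of different surfaces. Let $O_v$ be a small ball about $x_v$ that misses the other surface and all the $U_w$ belonging to that surface. Let $\rho^v_s$, $s \in \mathbb{R}$, be a smooth isotopy of $M$ that is supported in $U_v$ and shrinks $D_v$ towards $x_v$, so that $\rho^v_0$ is the identity and $\rho^v_s(D_v) \subset O_v$ for $s \geq 1/2$.

For $t \in \mathbb{R}^V$ let $\phi_t$ be the composition, in some fixed order, of the $\rho^v_{t_v}$ with $v$ belonging to $F$. Define $\psi_t$ in the same way for $G$, and set
$$e_t = \psi_t^{-1} \phi_t |_F .$$
Suppose $t \in C(J)$ and $t_v \geq 1/2$, with $v$ belonging to $F$, say. The other non-trivial factors of $\phi_t$ are supported away from $U_v$. So $\phi_t(D_v)$ is a compressing disk for $\phi_t(F)$ that lies in $O_v$, and $O_v$ misses $\psi_t(G)$. Applying $\psi_t^{-1}$ shows that $v$ is visible in the position $e_t$. The argument is the same if $v$ belongs to $G$. By Lemma \ref{lem:open} and compactness, this property survives any sufficiently small perturbation of the family.

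Finally, critical points of infinite multiplicity have infinite codimension (\cite{To}, see also \cite{Wa}). That is, the $r$-jets of such germs $(\mathbb{R}^2, 0) \to (\mathbb{R}, 0)$ lie in an algebraic set, invariant under change of coordinates, whose codimension tends to infinity with $r$. Choose $r$ so that the codimension exceeds $|V| + 2$. Consider the jets of maps $F \to M$, with target in $G$, whose composition with the collar coordinate lies in this set. By Thom's jet transversality theorem, after an arbitrarily small perturbation of the family no $e_t$ has such a jet at any point. No perturbation is needed near $\bdd F$, where each $e_t$ is already transverse to $G$. All the positions are now tame.
\end{proof}

The next lemma lets us run the skeleton-by-skeleton argument of \cite{Ba2} without stratifying the parameter space. It is a relative, finite-dimensional form of Uspenskij's selection theorem \cite{Us}; we include a proof.

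\begin{lemma} \label{lem:extend}
Let $(X, X_0)$ be a pair of compact polyhedra, $Z$ a simplicial complex and $\iota: X_0 \to Z$ a continuous map. Suppose that each $p \in X$ is assigned a contractible subcomplex $\Phi(p) \subset Z$, so that
\begin{itemize}
\item each finite subcomplex of $\Phi(p)$ lies in $\Phi(q)$ for all $q$ sufficiently near $p$,
\item each $p \in X_0$ has a neighborhood in $X_0$ that $\iota$ maps into a finite subcomplex of $\Phi(p)$.
\end{itemize}
Then $\iota$ extends to a continuous map $X \to Z$.
\end{lemma}

\begin{proof}
Fix a metric on $X$ and let $d = \dim X$. A {\em patch} is an open metric ball $B \subset X$, with a specified center and radius, together with a finite subcomplex $L$ that lies in $\Phi(q)$ for all $q \in B$. We choose finite sets of patches $\mathcal{A}_{-1}, \mathcal{A}_0, \ldots, \mathcal{A}_d$ and numbers $\eta_{-1} \geq \eta_0 \geq \cdots \geq \eta_d > 0$.

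Let $\mathcal{A}_{-1}$ be a finite set of patches whose balls cover $X_0$ and which satisfy $\iota(B \cap X_0) \subset L$. Choose $\eta_{-1}$ so that every ball of radius $2\eta_{-1}$ centered in $X_0$ lies in one of these balls. Suppose the choices have been made up to stage $k-1$. For $p \in X$, take the union of the complexes of all earlier patches whose balls contain $p$. This is a finite subcomplex of $\Phi(p)$, so it is null-homotopic in some larger, non-empty, finite subcomplex $L_p \subset \Phi(p)$. Together with a ball centered at $p$, of sufficiently small radius less than $\eta_{k-1}$, the complex $L_p$ forms a patch. Let $\mathcal{A}_k$ consist of finitely many of these patches whose balls cover $X$. Choose $\eta_k \leq \eta_{k-1}$ so that every ball of radius $2\eta_k$ lies in one of their balls.

Triangulate $(X, X_0)$ by simplices of diameter less than $\eta_d$. Give a simplex $\sigma$ the level $-1$ if it lies in $X_0$, and the level $\dim \sigma$ otherwise. If $\sigma$ has level $k$, assign to it a patch $(B_\sigma, L_\sigma) \in \mathcal{A}_k$ such that $B_\sigma$ contains the $\eta_k$-neighborhood of $\sigma$.

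Suppose $\sigma$ has level $k \geq 0$ and $\tau$ is a proper face, of level $j < k$. The center of $B_\sigma$ is at distance less than $\eta_{k-1} \leq \eta_j$ from $\tau$, so it lies in $B_\tau$. Hence the union of the $L_\tau$, over all proper faces $\tau$, is null-homotopic in $L_\sigma$. By induction on dimension we can therefore extend $\iota$ over each simplex $\sigma$, mapping $\sigma$ into $L_\sigma$.
\end{proof}

\section{Essential intersections}

We now come to the main theorem. The conventions of Section \ref{sec:defs} remain in force.

\begin{thm} \label{thm:main}
Let $F$ and $G$ be surfaces in a compact orientable irreducible $3$-manifold $M$, with no component of either lying in a ball. Suppose $\Gamma(F) * \Gamma(G)$ is not contractible. Then:
\begin{enumerate}
\item $F$ and $G$ can be isotoped to be transverse, with every loop of $F \cap G$ essential in both surfaces.
\item If $G$ is a Heegaard surface and $F$ does not lie in a collar of $\bdd M$, this can be done so that $F \cap G$ is non-empty.
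\end{enumerate}
\end{thm}

With Proposition \ref{prop:join}, this gives at once:

\begin{cor} \label{cor:minimal}
Suppose $F$ and $G$ are topologically minimal, and either one of them has index at most $2$ or their disk complexes have non-zero reduced homology over a common field. Then they can be isotoped so that every loop of intersection is essential in both. If they are Heegaard surfaces of a closed irreducible manifold other than $S^3$, the collection of loops can be taken non-empty.
\end{cor}

Next consider a generalized Heegaard splitting in the sense of \cite{ST}, in which each thick level compresses to both sides and is strongly irreducible in the submanifold that it splits. Let $F$ be the union of the thick and thin levels. The thin levels have no compressing disks in the compression bodies, so $\Gamma(F)$ is the join of the disk complexes of the thick levels in their submanifolds. By Lemma \ref{lem:oneside} each of these is homotopy equivalent to $S^0$, so $\Gamma(F)$ is homotopy equivalent to a sphere. This gives a second corollary, which is well known when $G$ is incompressible (see for example \cite{Sc}).

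\begin{cor} \label{cor:ghs}
The levels of a strongly irreducible generalized Heegaard splitting can be isotoped simultaneously to meet any topologically minimal surface $G$ only in loops that are essential in both. In particular, $G$ may be the union of the levels of a second such splitting.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z = \Gamma(F) * \Gamma(G)$. The first claim below will give (1), and the other two will give (2).

\medskip

{\bf Claim 1: There is a tame position in which neither $\Phi_F$ nor $\Phi_G$ is contractible.}

Since $Z$ is not contractible, it has a finite subcomplex $J$ whose inclusion does not extend over the cone on $J$. (If $Z$ is empty, then $J$ is empty and its cone is a point.) Let $e_t$, $t \in C(J)$, be the family given by Lemma \ref{lem:family}. Let $\Phi(t) \subset Z$ be the complex $\Phi_F * \Phi_G$ in the position $e_t$; this is the full subcomplex of $Z$ spanned by the visible vertices. If the claim is false, then every $\Phi(t)$ is contractible. By Lemma \ref{lem:open} the first hypothesis of Lemma \ref{lem:extend} holds, with $X = C(J)$.

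Define $\iota: \bdd C(J) \to J$ by letting $\iota(t)$ have barycentric coordinates proportional to the numbers $\max(t_v - 3/4, \, 0)$. A straight-line homotopy, in the simplex spanned by the support of $t$, joins $\iota$ to the homeomorphism $t \mapsto t / \sum_v t_v$. For $t \in \bdd C(J)$, the vertices with $t_v \geq 1/2$ span a simplex of $\Phi(t)$, and $\iota$ maps a neighborhood of $t$ into this simplex. So the second hypothesis holds too, with $X_0 = \bdd C(J)$. Thus $\iota$ extends to a map $C(J) \to Z$. This contradicts the choice of $J$.

\medskip

Statement (1) now follows from Proposition \ref{prop:local}. For (2), note that $G$ is closed, so every component of $\Theta$ is interior. By Proposition \ref{prop:local} it is enough to show that, in the position of Claim 1, some component is not negligible. Suppose instead that they all are.

Then $\Theta$ lies in the interior of a disjoint union of disks $\Delta_F \subset F$, and also in the interior of a non-empty disjoint union of disks $\Delta_G \subset G$. The closure $G_0$ of $G - \Delta_G$ is disjoint from $F$. Let $H$ be the complement in $M$ of a thin open regular neighborhood of $G_0$, so that $F \subset H$. The manifold $H$ is obtained from the two compression bodies bounded by $G$ by joining their positive boundaries with one $1$-handle for each disk of $\Delta_G$. So $H$ is itself a compression body, with negative boundary $\bdd M$; if $M$ is closed it is a handlebody. It is irreducible, since $\bdd M$ contains no spheres. (Otherwise $M$ would be a ball, and $G$ would lie in a smaller one.)

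\medskip

{\bf Claim 2: $\Phi_F$ is the disk complex of $F$ as a surface in $H$.}

Both are full subcomplexes of $\Gamma(F)$, so it suffices to compare their vertices.

Let $D$ be a compressing disk for $F$ in $H$. Isotope $D$ in $H$ so that $\bdd D$ misses $\Delta_F$ and $D$ is transverse to $G$. Then $D \cap G$ consists of loops in $\Delta_G - \Theta$. The part of $D$ outside these loops is a witness, so the vertex is visible.

Conversely, let $u: P \to M$ be a witness for a vertex $(\gamma, \eps)$ of $\Gamma(F)$. Near a boundary circle of $P$ that is mapped to $G$, the image lies on one side of $G$. Push the circle slightly to that side, and cap it off by a null-homotopy in a parallel copy of $G$. If the copy is close enough to $G$, it meets $F$ only in the interior of $\Delta_F$. Do this for all such circles, and make the caps transverse to $F$. The resulting map misses $G$, and each circle in which a cap meets $F$ is null-homotopic in $F$. Cut along these circles and keep the component that contains $\bdd_0 P$. This is a planar surface as in $(*)$, and since it misses $G_0$ it can be pushed into $H$. Applying $(*)$ in $H$ shows that $(\gamma, \eps)$ is represented by a compressing disk in $H$.

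\medskip

{\bf Claim 3: The disk complex of $F$ in $H$ is contractible.}

Let $S$ be a union of disjoint properly embedded disks that cuts $H$ into a collar of $\bdd M$, or into a ball if $M$ is closed. Then $\Gamma(S)$ is empty. So if the claim were false, statement (1) would apply to the surfaces $F$ and $S$ in the manifold $H$. No loop in $S$ is essential, and there are no arcs of intersection, because $\bdd F$ and $\bdd S$ lie in different components of $\bdd H$. Hence $F$ could be isotoped off $S$. Then $F$ would lie in a collar of $\bdd M$ or in a ball, and both have been excluded.

\medskip

Claims 2 and 3 together contradict Claim 1. So some component of $\Theta$ is not negligible, and (2) follows.
\end{proof}

\end{document}
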